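# The homology of special biserial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a finite dimensional special biserial algebra over any field, and 𝒫 the category of finitely generated Λ-modules of finite projective dimension. To every finitely generated indecomposable module N outside 𝒫 we attach finitely many characteristic words, which are eventually periodic and computable in polynomial time. They determine an effective 𝒫-phantom of N. The module N has a right 𝒫-approximation exactly when these words are finite, and the phantom is then its minimal approximation. In particular, contravariant finiteness of 𝒫 is decidable in polynomial time. This extends a theorem of Huisgen-Zimmermann and Smalø on simple modules over string algebras.

## 1. Introduction

Special biserial algebras were singled out by Skowroński and Waschbüsch [18]. They include the Brauer graph algebras and the algebras of Gelfand and Ponomarev [7]. Apart from finitely many projective-injective modules, their indecomposable representations are those of a string algebra [4, 19]. Homologically, however, the two classes differ. Over a string algebra every syzygy splits into cyclic modules. Once commutativity relations are allowed, the syzygies of a string may grow without bound, or shrink for a long time before they break up.

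Write 𝒫 for the category of finitely generated left Λ-modules of finite projective dimension. For a string algebra over an algebraically closed field, Huisgen-Zimmermann and Smalø [10, Theorem 5] attach one characteristic word to each simple module S. This word can be computed in polynomial time, and it is finite exactly when S has a 𝒫-approximation. All maps to S from *string* modules in 𝒫 factor through the associated string module.

Their Examples 8 and 9 show that this theorem fails for special biserial algebras: the approximation of S may decompose, and the strings in 𝒫 need not detect whether it exists. Their Example 23 shows that, even over a string algebra, maps from band modules need not factor through the characteristic string module. They defer the construction of effective 𝒫-phantoms to a sequel, which to our knowledge has not appeared.

Since then, Erdmann, Holm, Iyama and Schröer [6] have proved that special biserial algebras have finite finitistic dimension. Syzygies of strings and bands have been described by Liu and Morin [14], Allen [1] and Kershaw [11], and Sardar [17] expresses homological dimensions through a quiver of string syzygies. We know of no earlier criterion for contravariant finiteness of 𝒫 that covers all special biserial algebras.

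Our main result, Theorem 6, extends [10, Theorem 5] in three directions while retaining polynomial time.

- It holds for all special biserial algebras, over any field.
- It treats all finitely generated modules, not just the simple ones.
- It supplies effective phantoms for the whole category 𝒫, bands included.

The proof has two parts. First we show that each peak or valley of a word of finite projective dimension is cut within (2n+1)² syzygy steps, where n is the number of vertices. The two sides of a peak or valley interact only through the time and manner of this cut. Consequently a directed graph of polynomial size recognizes the words of finite projective dimension. We then obtain the characteristic words from extremal paths in that graph. The use of extremal words comes from [10], and the bound on the number of steps adapts Gustafson's argument for serial rings [8].

## 2. Prerequisites and conventions

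Let K be a field and Λ = KΓ/I a special biserial algebra with n vertices and radical J. Thus I is admissible, and each vertex is the source of at most two arrows and the target of at most two. For each arrow α, at most one arrow β has βα ∉ I, and at most one arrow γ has αγ ∉ I. Paths are composed from right to left, and vertices are identified with idempotents.

The ideal I is generated by paths and by binomials p − λq with p, q ∉ I (see [18, 19]). The two paths of such a binomial leave a vertex e by distinct arrows, enter a vertex νe by distinct arrows, and are killed by J on both sides. Moreover, Λe is the injective envelope of the simple module at νe. We call e a *diamond* and p, q its *sides*. The map ν is injective. Factoring out all sides gives a string algebra Λ₀.

**Threads.** Add arrows, declared zero in Λ, until each vertex has exactly two incoming and two outgoing arrows. Choose a permutation s of the 2n arrows such that sα starts where α ends and βα = 0 for β ≠ sα. Let ᾱ be the other arrow with the same source as α.

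A *thread* is a copy of ℤ in which i stands for the arrow sⁱα, for some fixed α, and also for its source. An interval [i,j] stands for the corresponding path of length j − i. Let F(i) > i be minimal such that [i,F(i)] vanishes in Λ₀. Then

$$i<j\ \Longrightarrow\ F(i)\le F(j),\quad\text{with strict inequality if } i \text{ is a diamond.}\tag{1}$$

Strictness holds because a proper subpath of a side is neither zero in Λ nor a side. A *syllable* is a path [i,j] with i < j ≤ F(i). It is *full* if j = F(i).

**Words.** A *word* is a walk
$$w=\cdots p_i^{-1}q_i\,p_{i+1}^{-1}q_{i+1}\cdots,$$
indexed by a nonempty interval of ℤ, subject to the following conditions.

- The syllables $p_i,q_i$ leave a common *peak* by distinct arrows.
- The syllables $q_i,p_{i+1}$ enter a common *valley* by distinct arrows.
- Only the first and last syllables, if they exist, may be full.

The extremities of the walk are its *ends*. Peaks, valleys and ends are *corners*. All positions on the walk other than the ends are *nodes*. Isomorphisms of words may shift and reverse them. Since no word has a reflection, automorphisms are translations.

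The string module St(w) has the nodes as a basis. An arrow moves a node down the edge bearing that label. It kills the node if there is no such edge, or if the edge leads to an end. Thus our outer syllables are one arrow longer than those of [10], and a simple module has the word α⁻¹ᾱ. Allowing infinite linear combinations of nodes gives a module $\widehat{\rm St}(w)$, as in [16].

A word is *periodic* if it admits a translation T ≠ 1. For a nonzero finite dimensional K[T,T⁻¹]-module V, we then have the *band module*
$${\rm Bd}(w,V)={\rm St}(w)\otimes_{K[T,T^{-1}]}V.$$
We do not require T to be minimal or V to be indecomposable. As a vector space, Bd(w,V) is the direct sum of the spaces x⊗V, with x running through the nodes modulo T. For a finite string we use the same notation with T = 1 and V = K. A word is *left and right periodic* if each of its two sides is finite or eventually periodic.

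**Theorem 0** ([4, 19]). *Every finitely generated indecomposable Λ-module is a string module, a band module, or Λe for a diamond e.*

**Maps.** Let x be a node over the source of α. Exactly one of the two directions from x begins by descending α or by ascending s⁻¹ᾱ. Walk in that direction, recording +1 for each step up, −1 for each step down to a node, and 0 for a step to an end. Call the resulting sequence $r_\alpha(x)$.

For nodes x, y of two words, write x ≤ y if they lie over the same vertex and $r_\alpha(x)\le r_\alpha(y)$ lexicographically for both arrows α. Then x ≤ y ≤ x holds exactly when an isomorphism of words takes x to y. We denote this by x ≡ y.

The *overlap* of x ≤ y is the largest common segment of nodes around x and y. Sliding the pair along the overlap preserves ≤. The resulting class of pairs is a *contact*. It defines a homomorphism ⟨x,y⟩ between the modules $\widehat{\rm St}$, which is the identity on the overlap and zero elsewhere. We identify a contact with this map. By the definition of the lexicographic order,

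$$\langle y,z\rangle\langle x,y\rangle=\langle x,z\rangle\qquad\text{for }x\le y\le z.\tag{2}$$

Two contacts whose overlaps are disjoint in the middle word have composite zero.

**Lemma 1** (Crawley-Boevey [5], Krause [12]). *Let M be a finite dimensional string or band module with word w. Let M′ be another such module with word w′, or let $M'=\widehat{\rm St}(w')$. If both are bands, assume that all overlaps are finite. For a homomorphism ψ: M → M′, let $\psi_{yx}$ be its component from the node x to the node y.*

*Then $\psi_{yx}=0$ unless x ≤ y, and $\psi_{yx}$ is constant along each contact. These constants may be prescribed freely on representatives of the contacts modulo the translations defining M and M′.*

*Proof.* Compare components in ψα = αψ. If the two words take the same step from (x,y) to another pair of nodes, the two components agree. If the entry recorded for x exceeds that for y, the component vanishes. There are no other conditions. Under our hypothesis, sliding along a contact never returns to the same pair modulo the translations. ∎

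A homomorphism with just one nonzero constant is a *graph map*.

## 3. Syzygies and the homological dimensions of special biserial algebras

For a syllable p = [i,j], put p′ = [j,F(i)] and p⁺ = [j,F(i)+1]. Let p° be the arrow, other than j, leaving the end point of p.

Given a finite or periodic word w, replace the factor p⁻¹q at each peak as follows.

| Condition at the peak | Replacement | Name |
|---|---|---|
| diamond, neither syllable full | $p'\,(q')^{-1}$ | the peak survives |
| not a diamond | $p'\mid(q')^{-1}$ | cut of type 0 |
| diamond, p full | $p'\mid(q^+)^{-1}$ | left cut |
| diamond, q full | $p^+\mid(q')^{-1}$ | right cut |

If w is finite, with outer syllables p and q, also put (p°)⁻¹ in front and q° behind. Break the result at the bars, and discard the two-syllable parts that contain a path of length zero. What remains are the *pieces* of Ωw. If both syllables at a diamond are full, either rule may be used, since both give the simple word at νe.

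The next proposition is the known description of syzygies (cf. [1, 11, 14]) in our notation.

**Proposition 2.** *The pieces are words. For finite w, the syzygy of St(w) is the direct sum of their string modules. For periodic w, the syzygy of Bd(w,V) is a band module on the new word if no cut occurs. Otherwise it is the direct sum of dim V copies of the string modules of the pieces, taken modulo T.*

*Proof.* The first assertion follows from (1). Let $\bigoplus\Lambda x_i\to{\rm St}(w)$ be the projective cover. Its kernel is generated by the elements $q_ix_i-p_{i+1}x_{i+1}$ and the two outer multiples $p_1x_1$, $q_mx_m$.

The paths $q_i'$ and $p'_{i+1}$ carry the i-th generator down the remaining parts of the two adjacent arms. Up to scalars, the nonzero path multiples of the generators form a basis of the kernel. The only coincidences among them occur in the socles of diamonds, where neighbouring generators meet.

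A full outer syllable gives either a zero generator or the socle of a diamond. In the latter case that socle is the last node below the next generator, which accounts for p⁺ and q⁺.

For bands, tensor this calculation with V. The scalars in the binomials can be removed from a finite piece by rescaling. On an uncut band they merely rescale the action of T. ∎

So finiteness of the projective dimension depends only on the word. It means that iterated rewriting eventually leaves no pieces.

We follow syllables and corners through this process. Unless discarded, a syllable p has the successor p′ or p⁺, and a valley or end becomes a peak. A surviving peak becomes a valley, and a peak that is cut disappears. The ends of the pieces are newly born corners.

Call a vertex e *persistent* if e, νe, ν²e, … are all diamonds. A diamond e is persistent exactly when νe is. A corner over a nonpersistent vertex disappears within 2n steps. The difficulty is to bound the lifetime of the other corners.

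**Tails.** Removing a syllable from a finite word leaves two tails. Formally, a *tail* ξ = (X₁,…,X_m) is a sequence of corners, joined as in a word, in which X_m is the only end. The corner X₁ is given an integer position on the thread of the missing syllable. We use the same letter for a corner and its position.

The tail is *bare* if m = 1. Its *shape* is obtained by retaining only the arrow at X₁ instead of the integer. We write ξ|i for (X_i,…,X_m).

Define Eξ by rewriting as though the missing syllable were not full. Explicitly, let X_j be the first peak that is not a diamond or whose outward syllable is full.

- Valleys before X_j become peaks and keep their positions. Peaks before X_j become valleys and move by F.
- If X_j is not a diamond, replace ξ|j by a bare tail at F(X_j).
- If X_j is a diamond, replace ξ|j by a bare tail at F(X_j)+1. We call this a *carry*. It forces j = m−1.
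- If there is no such X_j, treat all corners as in the first item, turning X_m into a peak, and attach a new end at distance one. We say that ξ *grows*.

Write ξ⋆η = η⋆ξ for the word obtained by joining two tails with a syllable, when this is possible. If the middle syllable has a successor, the piece containing it is Eξ⋆Eη.

Every other piece of Ω(ξ⋆η) lies just outside a cut. It is determined by the tail ζ = ξ|i or η|i that begins at the cut peak Z₁. Namely, it joins E(ζ|2) to a bare tail, placed at F(Z₁)+1 if Z₁ is a diamond and at F(Z₁) otherwise. We call this piece the *offshoot* of ζ.

Put L = 4n² + 2n + 1.

**Lemma 3.** *If $E^k\xi=E^k\eta$ for some k, then $E^{L-1}\xi=E^{L-1}\eta$.*

*Proof.* Define the *tip* of ξ as the shape of ξ|i, where X_i is the first nonpersistent corner, or the end if all corners are persistent.

The tip of ξ determines that of Eξ. If X_i is nonpersistent, no cut occurs before it, and the new tip is the shape of E(ξ|i). If the tip is a persistent end at the arrow α, the new tip is an end at sᾱ, whether ξ grows or carries.

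After 2n steps the original nonpersistent corners are gone. From then on, each tip has the form $E^a(\text{bare})$ with 0 ≤ a < 2n. There are at most 4n² such shapes. Hence after L−1 steps the tip is a periodic point of the map on tips.

It remains to show that E is injective on tails with periodic tips. If Eξ = Eη for two such tails, their tips agree, since any map is injective on its periodic points. By (1), F is injective on diamonds. If the common tip is nonpersistent, this recovers the preceding corners, and the displacement of the tip is known from its shape. So ξ = η.

If the tip is a persistent end, the same argument applies when both tails grow or both carry. The mixed case is impossible. Growth produces a last syllable of length one. A carry produces a bare tail, or a last syllable p⁺ with p not full, which has length at least two. ∎

Say that ξ and η *merge* if $E^k\xi=E^{k+1}\eta$ or $E^k\eta=E^{k+1}\xi$ for some k.

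**Lemma 4.** *If ξ⋆η has finite projective dimension, then ξ and η merge.*

*Proof.* Write X_i and Y_i for the corners of ξ and η. Say that a word W *represents* (ξ,η) *with defect* c ≥ 0 if both tails have more than c corners and:

- for each i ≤ c, either Y_i is a valley and X_i is a peak at the same position, or Y_i is a diamond peak and X_i is a valley at F(Y_i);
- W = ξ|(c+1) ⋆ η|(c+1).

Here corresponding threads are identified so that the first condition holds on both threads through X_i. Thus ξ⋆η represents (ξ,η) with defect zero.

Suppose W represents a pair that does not merge. We show that some piece of ΩW represents (Eξ,Eη) or (Eη,Eξ). Iteration then gives W infinite projective dimension.

All peaks among X₁,…,X_c are diamonds. Otherwise Eη and ξ would agree up to the first nondiamond peak, giving E²η = Eξ.

For c ≥ 1, let z be the position of Y_c on its outward thread. If Y_c is a valley, then

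$$X_{c+1}\le F(Y_{c+1})\le F(z).\tag{3}$$

If Y_c is a peak, then $Y_{c+1}\le F(z)=X_c<F(X_{c+1})$, so the middle syllable of W is not full.

*Case A: the middle syllable is not full.* Then W′ = E(ξ|(c+1)) ⋆ E(η|(c+1)) is a piece of ΩW. There is no carry at X_c, because if X_c is a peak, the first inequality in (3) is strict. If there is no carry at Y_c either, W′ represents (Eξ,Eη) with defect c.

If there is a carry at Y_c, then $Y_{c+1}$ is an end at F(z) = X_c. In W′ it becomes a peak followed by an end at distance one. Therefore W′ = (Eξ)|c ⋆ (Eη)|c, and the defect is c−1.

*Case B: the middle syllable is full.* After interchanging the tails if necessary when c = 0, the corner $X_{c+1}$ is an end at $F(Y_{c+1})$. The peak $Y_{c+1}$ is a diamond, since otherwise ξ = Eη. For c ≥ 1, the second inequality in (3) is therefore strict. Hence ξ grows.

If η carries at $Y_{c+1}$, then ΩW is the simple word (Eξ)|(c+1) ⋆ (Eη)|(c+1), and the defect remains c. Otherwise the offshoot of η|(c+1) is a piece of ΩW. It equals (Eξ)|(c+2) ⋆ (Eη)|(c+2), and the defect is c+1. ∎

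**Theorem 5.** *Every corner of a finite or periodic word of finite projective dimension disappears within (2n+1)² steps. Every module in 𝒫 has projective dimension at most (2n+1)⁵.*

*Proof.* Suppose that ξ⋆η has finite projective dimension and that its middle syllable still has a descendant after L steps. By Lemmas 3 and 4 we may assume $E^{L-1}\xi=E^L\eta$. Put $\zeta=E^{L-1}\eta$. Both ζ⋆Eζ and Eζ⋆E²ζ are then words. One of ζ and Eζ begins with a valley or an end, and its image under E begins at the same position. This gives a middle syllable of length zero, which is impossible.

So the syllables and corners of a finite word of finite projective dimension disappear within L steps. A periodic word of finite projective dimension has a nonpersistent corner, and hence breaks into finite pieces within 2n steps. Since L + 2n = (2n+1)², the first claim follows.

Now follow the pieces arising from a finite word. Apart from the original peaks and valleys, every corner starts as a left or a right end. New corners are attached only at the extremities. So within each piece the former left ends come first, then the original peaks and valleys, then the former right ends. Consequently:

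(4) At time t, a piece without original peaks or valleys has the form $E^a(\text{bare})\star E^b(\text{bare})$ with a, b ≤ t.

Let W₀, W₁, …, W_d be finite words of finite projective dimension, each a piece of the syzygy of the preceding one. They are pairwise nonisomorphic. For t ≥ L, the word W_t has the form (4). Within L further steps its middle syllable is gone, so the sequence stops or passes through an offshoot of a tail $E^a(\text{bare})$. Here a is the age of a corner, so a < L. There are at most 2nL such offshoots, whence d < L(2nL+2). Allowing 2n more steps for bands gives the bound
$$2nL^2+2L+2n\le(2n+1)^5.\qquad∎$$

## 4. Background on approximations and phantoms

A (right) *𝒫-approximation* of N is a map A → N with A ∈ 𝒫 through which all maps from 𝒫 to N factor [3]. If one exists, those of least dimension are isomorphic and are called *minimal*. The category 𝒫 is *contravariantly finite* if every finitely generated module has an approximation. By Auslander and Reiten [2], it suffices that the simple modules have one. Approximations can be studied one indecomposable summand of N at a time.

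The following notions are due to Happel and Huisgen-Zimmermann [9]; we use the formulation in [10]. For C ∈ 𝒫, a *relative C-approximation* of N is a map A → N with A ∈ 𝒫 through which all maps C → N factor. A module H is a *𝒫-phantom* of N if, for each finitely generated U ⊆ H, there is a C ∈ 𝒫 such that U is a subfactor of every relative C-approximation of N. A map H → N is an *effective 𝒫-phantom* if H is a 𝒫-phantom, H is a direct limit of objects of 𝒫, and all maps from 𝒫 to N factor through H → N.

We also use Lenzing's criterion [13]: a module is a direct limit of objects of 𝒫 exactly when every map to it from a finitely generated module factors through an object of 𝒫.

## 5. Statement of the main result, consequences, and an example

Our phantoms are built from the following modules. For a periodic word v with minimal translation T, let $R(v)\subseteq\widehat{\rm St}(v)$ consist of the elements killed by a nonzero polynomial in T. It is a directed union of band modules on v. Put H(v) = R(v).

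Now let w be left and right periodic, but not periodic. Each infinite side of w eventually agrees with a periodic word v, its *continuation*. Call that side *receptive* if y ≤ x for corresponding nodes y of v and x of w far out on it. Let $H(w)\subseteq\widehat{\rm St}(w)$ be the sum of St(w) and the modules ⟨y,x⟩R(v), one for each receptive side.

The overlaps involved are half-lines, and a nonzero element of R(v) does not vanish on a half-line. Hence

$$H(w)\cong{\rm St}(w)\oplus\bigoplus_{\text{receptive sides}}R(v).\tag{5}$$

In particular, H(w) = St(w) for finite w.

**Theorem 6.** *Let Λ be a special biserial algebra with n vertices over any field. Let N be a finitely generated indecomposable module of infinite projective dimension, so that N = St(u) with V = K, or N = Bd(u,V). There are words w₁,…,w_k with k ≥ 0, a finitely generated projective-injective module Q, and a map*
$$\varphi:\ H=Q\oplus\bigoplus_{i=1}^kH(w_i)\otimes_KV\longrightarrow N$$
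*with the following properties.*

**(I)** *The w_i are left and right periodic. Together with Q and φ, they can be constructed from the presentation of Λ and the word u in time polynomial in dim Λ and dim N. The words do not depend on K, on V, or on the scalars in the binomial relations.*

**(II)** *H has finite projective dimension, and φ is an effective 𝒫-phantom of N.*

**(III)** *The following are equivalent:*

1. *All w_i are finite.*
2. *N has a 𝒫-approximation.*
3. *φ is the minimal 𝒫-approximation of N.*

**(IV)** *If N = Λe/Je is simple, then k ≤ (2n+1)² + 1, each finite w_i has at most 4n((2n+1)² + 1) peaks, and Q = 0 unless k = 0. If e is not a diamond, then k = 1.*

The words are constructed in Section 6, and the theorem is proved in Section 7. Combining it with [2] gives our first consequence.

**Corollary 7.** *For special biserial algebras, contravariant finiteness of 𝒫 is decidable in time polynomial in dim Λ. It is independent of the field and of the scalars in the binomial relations.* ∎

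**Corollary 8.** *If an indecomposable module outside 𝒫 has a 𝒫-approximation, its minimal one is a direct sum of string modules and projective-injective modules.* ∎

No bound on k independent of n is possible.

**Example 9.** Let m ≥ 2. Take two oriented cycles through a vertex 0,
$$0\to a_1\to\cdots\to a_{m-1}\to0,\qquad 0\to b_1\to\cdots\to b_{m+1}\to0,$$
together with an arrow b₁ → c and a loop at c. Then n = 2m+2. Equate the two cycles at 0, and set the following paths equal to zero:

- the paths of length two passing from one cycle to the other;
- the paths of length two ending in c;
- the paths of length m+1 starting in some a_i, or in some b_i with i ≥ 2.

The only words with a peak over 0 are the two-syllable words X(i,j), with lengths 1 ≤ i ≤ m and 1 ≤ j ≤ m+2 on the two cycles. Proposition 2 gives Ω²X(i,j) = X(i+1,j−1) for i < m and 2 ≤ j ≤ m+1. Moreover, ΩX(m,2) is projective. The second syzygy of X(i,1) has the simple module at c as a summand, and that module has infinite projective dimension.

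So X(i,j) has finite projective dimension for i+j = m+2, and infinite projective dimension for i+j < m+2. Each X(i,j) with i+j > m+2 maps onto one with i+j = m+2, as does the projective module at 0. By Lemma 1, the minimal approximation of the simple module at 0 is
$$\bigoplus_{i=1}^m{\rm St}\bigl(X(i,m+2-i)\bigr).$$
It has (n−2)/2 pairwise nonisomorphic summands.

## 6. The characteristic words of a module

We begin by describing the words of finite projective dimension. For automata recognizing all strings, see Rees [15].

**Proposition 10.** *In time polynomial in dim Λ one can construct a directed graph G, with a source and a sink and with edges labelled by arrows and inverse arrows, such that:*

- *the paths from source to sink spell exactly the finite words of finite projective dimension;*
- *the closed paths, repeated indefinitely, spell exactly the periodic words of finite projective dimension.*

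*Proof.* A *fate* is a time t < (2n+1)² together with one of the three types of cut. A *marked syllable* is a syllable or inverse syllable with a fate assigned to its peak. Its lower corner is either declared an end, or is a valley with a fate. In the second case the syllable must not be full.

Rewrite a marked syllable by itself. Let each marked corner survive until its prescribed time, cut it then in the prescribed way, and retain only what lies on the side of the syllable. Apply the ordinary rules at all other corners. Call the marked syllable *good* if both of the following hold:

- Each prescribed survival or cut occurs at a peak and meets the conditions of the table that concern the vertex and the retained adjacent syllable.
- Nothing remains after (2n+1)⁵ + 1 steps.

In a word of finite projective dimension, the actual fates make all syllables good, by Theorem 5. If we always choose the left cut in the ambiguous case, the fates of a periodic word are periodic.

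Conversely, suppose fates are assigned to a word so that all syllables are good. Each condition in the table is a conjunction of conditions on the vertex, the left syllable and the right syllable. By induction on time, the separate rewritings therefore fit together to a rewriting of the whole word. So the word has finite projective dimension.

Goodness can be tested in polynomial time by storing only the distinct pieces at each step. At time t there are at most two fragments containing marked corners. By the argument for (4), there are at most (2n(t+1))² dim Λ other pieces up to isomorphism. All of them have O(t+1) corners.

The vertices of G, called *states*, include the source, the sink, and the possible peaks and valleys. Each peak or valley is specified by its adjacent arrows, in left-to-right order, and by its fate. For every good marked syllable insert a path spelling it from left to right, with new interior states. Use the source for left ends and the sink for right ends. ∎

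Delete from G everything that lies neither on a path from source to sink nor on a closed path. A *run* is a path in the remaining graph that cannot be prolonged in either direction. A word spelled by a run is *admissible*. Let |G| be the number of states.

**Observations 11.**

(a) *Every finite part of a run extends to a path from source to sink or to a closed path.*

(b) *If an admissible word shares |G| consecutive periods with a periodic word v, then v has finite projective dimension.*

(c) *Inverses of admissible words are admissible. A finite or periodic word is admissible exactly when it has finite projective dimension.*

*Proof.* A closed path that meets a path from source to sink can be inserted into it. The other connected components are strongly connected. This gives (a). For (b), a state recurs at two corresponding nodes, which gives a closed path spelling v. Finally, the rules are left-right symmetric, and the rest of (c) follows from (b) and Proposition 10. ∎

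Fix N, u and V as in Theorem 6, and let T be the translation defining N. Until further notice, contacts go from admissible words to u. By Observation 11(b), their overlaps have polynomially bounded length. Each contact is thus a map $\widehat{\rm St}(w)\to{\rm St}(u)$, and it induces a map $\widehat{\rm St}(w)\otimes_KV\to N$.

Call a contact x ≤ z *maximal* if x ≤ y ≤ z, with y a node of an admissible word, implies y ≡ x. By (2), this does not depend on the pair representing the contact. Contacts that differ by an isomorphism of words and a power of T are *equivalent*.

**Lemma 12.** *Every contact factors through a maximal one by (2). The maximal contacts can be listed, up to equivalence, in polynomial time, and their words are left and right periodic.*

*Moreover, let x ≤ z be maximal, and let a run spelling its word be in state g at x. If another run is in state g at a node y ≤ z, then y ≤ x.*

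*Proof.* Let μ(g) be the largest sequence that can be read to the right of the state g. It exists because G is finite. Some edge g → g′, with entry ε, satisfies μ(g) = εμ(g′), where μ is empty at the sink. Choose one such edge at each state. Following these edges spells μ(g). So μ(g) is finite or eventually periodic, with preperiod and period at most |G|.

The first j terms of all the μ(g) can be computed by recursion on j. Two such sequences are equal once they agree in |G|²+1 terms. Hence the edges can be chosen in polynomial time.

Now fix a node z of u over the same vertex as g. Let ρ be the sequence at z in the direction corresponding to the right of g. A sequence from g that is at most ρ either equals ρ, or follows it for a while and then takes a smaller entry. The common part has polynomially bounded length. After the smaller entry, the best continuation is given by μ. So the largest such sequence, if there is any, is found by tracking the states reachable along ρ. The same applies on the left.

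The two halves of a run through g can be chosen independently. Thus among the nodes y ≤ z read at g, if there are any, there is a greatest one. The maximal contacts at z are given by the maximal elements among these candidates, as g varies. All assertions follow. ∎

Some maximal contacts are redundant because of maps through diamonds. We now determine which.

Let z be a peak of u over a diamond e, and let $\pi_z:\Lambda e\to{\rm St}(u)$ send e to z. The radical Je is a string module with simple socle. For each node x over νe of an admissible word w, there is a graph map
$$\sigma_x:\widehat{\rm St}(w)\to Je\subseteq\Lambda e$$
taking x to the socle. Its overlap consists of x and the nodes from which a directed path in w leads to x. Any map from a string or band module to Λe lands in Je. By Lemma 1 it is a combination of graph maps of this kind.

A nonzero composite $\pi_z\sigma_x$ is called a *link*. To compute it, take one of the two syllables at z, and let z₁ be its lowest node. Let p be the remainder of the corresponding side of the diamond, from z₁ to νe. If px₁ = x for a node x₁ of w, this syllable contributes a nonzero multiple of the contact ⟨x₁,z₁⟩. Its overlap lies in that syllable, strictly below z. Otherwise the syllable contributes nothing.

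Thus a link has one or two terms. Join two contacts of w if they occur in a common link, and call the connected components *chains*. A chain is *free* if every link meeting it has two terms.

**Lemma 13.** *Every chain is a finite path of polynomially bounded length. Modulo maps factoring through projectives, its members are nonzero multiples of each other, and they vanish if the chain is not free. A free chain κ has nonzero weights $\lambda_c$ such that $\sum_{c\in\kappa}\lambda_c\cdot(\text{coefficient of }c)$ vanishes on every link.*

*Proof.* A contact occurring in a link determines z₁ and x₁. The node z₁ lies on at most two syllables, and each gives at most one link containing the contact. The two terms of a link lie on opposite sides of its peak. So a chain is a path that advances along consecutive peaks of u.

This bounds its length if u is finite. If u is periodic, a two-term link at a peak p⁻¹q exhibits the segment p′(q′)⁻¹ in w. A chain extending over more than |G|+1 periods would force all peaks of u to be diamonds. The word w would then share |G| periods with the periodic word Ωu. This contradicts Observation 11(b), since Ωu has infinite projective dimension.

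The second assertion holds because links factor through projectives. The weights can be chosen successively along the path. ∎

**Construction 14.** Call a chain *characteristic* if it is free and all its members are maximal. From each equivalence class of characteristic chains choose one chain, and from it one contact
$$\varphi_i=\langle x_i,z_i\rangle:\widehat{\rm St}(w_i)\to{\rm St}(u).$$
The words w₁,…,w_k are the *characteristic words* of N.

Call a peak of u *uncovered* if it lies in the overlap of no contact. Such a peak lies over a diamond e, since otherwise the string module Λe would supply a contact. Let Q be the direct sum of the modules Λe⊗V, one for each uncovered peak modulo T. The maps $\pi_z$ and $\varphi_i$ define
$$\widehat\varphi:\ \widehat H=Q\oplus\bigoplus_i\widehat{\rm St}(w_i)\otimes V\longrightarrow N.$$
Let φ be its restriction to H.

A contact whose overlap contains a peak of u occurs in no link. If it is maximal, it forms a characteristic chain by itself. Hence $\widehat\varphi$ is onto. So is φ, because elements of H(w_i) take arbitrary values on any finite set of nodes.

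## 7. Proof of the main result

**Lemma 15.** *Every map from an object of 𝒫 to N factors through φ.*

*Proof.* We first prove the following claim. Modulo maps through projectives, every contact c of an admissible word w is a scalar multiple, possibly zero, of a map $T^t\varphi_ih$, where h is a contact from w to w_i.

Let κ be the chain of c. We use induction on |κ|, treating first, for each size, the chains that have a maximal member. By Lemma 13, the claim holds if κ is characteristic or is not free. Otherwise we may replace c by a nonmaximal member of κ. Write $c=c^*h$, where $c^*$ is maximal and h is not an isomorphism. Let $\kappa^*$ be the chain of $c^*$. If $\kappa^*$ is not free, we are done.

If $\kappa^*$ is free, composition with h maps it into κ. Indeed, suppose $b\in\kappa^*$ and bh ∈ κ, and let θ be a link with terms b and b₁. By (2), θh is a link containing bh. It has two terms because κ is free, so b₁h ∈ κ. The map $\kappa^*\to\kappa$ is injective, since different members reach different lowest nodes of u.

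If $|\kappa^*|<|\kappa|$, induction applies to $c^*$. If the sizes agree, every member of κ factors through h, so none is maximal. As $\kappa^*$ has a maximal member, induction applies again. This proves the claim.

Now let M ∈ 𝒫 be indecomposable. Since φ is onto, maps through projectives factor through it. We may therefore assume that M is a string or band module, with admissible word w. By Lemma 1, a map M → N is a sum of graph maps. Each of these is a map $M\to\widehat{\rm St}(w)\otimes V$ followed by a contact. By the claim, it suffices to treat a composite
$$M\xrightarrow{\ \psi\ }\widehat{\rm St}(w_i)\otimes V\xrightarrow{\ \widehat\varphi\ }N.$$
Only finitely many of the graph maps making up ψ meet the overlap of φ_i. So we may assume that ψ is a graph map.

If its overlap is infinite, M is a band module on w_i or on the continuation v of a receptive side. The corresponding graph map from M to $\widehat{\rm St}(v)\otimes V$, with v = w_i in the first case, has finite dimensional image stable under a translation. This image lies in R(v)⊗V. Hence ψ lands in H(w_i)⊗V.

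If the overlap is finite, ψ lands in St(w_i)⊗V. This suffices unless w_i is periodic. In that case choose a sufficiently long translation τ of w_i, and replace ψ by $\sum_{j\in\mathbb Z}\tau^j\psi$. This map lands in R(w_i)⊗V. It has the same composite with $\widehat\varphi$, because the added terms miss the overlap of φ_i. ∎

A *window* of w_i is a finite segment W_i of nodes that contains the overlap of φ_i and is closed under going up. Restriction to windows gives a finite dimensional quotient $\overline H$ of $\widehat H$, in which Q is retained. Every finite dimensional submodule of $\widehat H$ embeds in such a quotient.

**Lemma 16.** *For each choice of windows there are C ∈ 𝒫 and γ: C → N such that every $\psi:C\to\widehat H$ with $\widehat\varphi\psi=\gamma$ induces a surjection $C\to\overline H$.*

*Proof.* Consider the finitely many isomorphisms ι: w_i → w_j that take some node of W_i into W_j. For each, let $\kappa_\iota$ be the chain of φ_jι. It is a characteristic chain of w_i. Let Y_i consist of the nodes of W_i and the nodes of w_i in the overlaps of these chains.

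Choose a finite segment W_i′ of w_i containing Y_i. By Observation 11(a), it lies in a finite or periodic word c_i of finite projective dimension. If W_i′ is long enough, and includes any ends of w_i, the following hold.

(a) Each $\kappa_\iota$ is also a free chain of c_i, with the same links.

(b) For x ∈ Y_i and y in any window, x ≤ y in c_i implies x ≤ y in w_i.

Indeed, chains are determined by finite segments, and failure of ≤ is witnessed at finite distance.

Put C_i = St(c_i) if c_i is finite. Otherwise put C_i = Bd(c_i,K), for a translation longer than W_i′ acting trivially on K. Let $C=Q\oplus\bigoplus_iC_i\otimes V$. Define γ by φ on Q, and on C_i⊗V by the graph map of ⟨x_i,z_i⟩ with constant id_V.

Let ψ lift γ. For nodes x, y of the windows, Lemma 1 and (b) show that $\psi_{yx}\in{\rm End}_KV$ vanishes unless x ≤ y. If x ≡ y by means of ι, the component $\psi_{\iota x,x}$ is constant along W_i′. Call it $\psi_\iota$. We claim that

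$$\psi_\iota={\rm id}\ \text{ if }\iota\text{ is the identity of some }w_i,\qquad\psi_\iota=0\ \text{ otherwise.}\tag{6}$$

Fix ι: w_i → w_j, and take weights $\lambda_c$ for $\kappa_\iota$ from Lemma 13. For g: C_i⊗V → N put
$$\lambda(g)=\sum_{c\in\kappa_\iota}\lambda_c\,g_c,$$
where $g_c\in{\rm End}_KV$ is the constant of g at c. If g factors through Q, its constants on the contacts from c_i to u are those of a locally finite combination of links. Hence λ(g) = 0.

Consider a contribution of the summand $\widehat{\rm St}(w_m)\otimes V$ to the constant of $\widehat\varphi\psi$ at $c=\langle x,z\rangle\in\kappa_\iota$. It passes through a node y in the overlap of φ_m, with x ≤ y ≤ z. By (b) and the maximality of c, we have x ≡ y. So $\varphi_m\iota'=T^tc$ for an isomorphism ι′: w_i → w_m and some t.

The chains of φ_m and φ_j are therefore equivalent, and m = j. The translation ι′ι⁻¹ preserves the finite nonempty set of nodes of w_j involved in the chain of φ_j. So it is the identity. For the same reason $T^t=1$. Thus the only contribution occurs at c = φ_jι, and
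$$\lambda\bigl(\widehat\varphi\psi|_{C_i\otimes V}\bigr)=\lambda_{\varphi_j\iota}\,\psi_\iota.$$
The same argument shows that $\lambda(\gamma|_{C_i\otimes V})$ vanishes unless i = j and ι is the identity. In that case it equals $\lambda_{\varphi_i}{\rm id}$. This proves (6).

Order the nodes of the windows compatibly with the strict order <. By (6), the matrix $(\psi_{yx})$ is then block unitriangular. So $\bigoplus_iC_i\otimes V$ maps onto the part of $\overline H$ given by the windows.

Finally, project N onto the part of its top belonging to the uncovered peaks. This projection kills all γ(C_i⊗V) and all $\widehat\varphi(\widehat{\rm St}(w_i)\otimes V)$, and it identifies Q/JQ with that part of the top. Hence the components C_i⊗V → Q of ψ land in JQ, while the component Q → Q is the identity modulo JQ. So C maps onto $\overline H/J\overline H$, and therefore onto $\overline H$. ∎

**Lemma 17.** *H is a direct limit of objects of 𝒫.*

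*Proof.* By Observation 11(b), each summand R(v) is a directed union of band modules in 𝒫. In view of (5), it remains to treat St(w_i) for w_i infinite and not periodic.

Let U be a finite dimensional submodule. We may enlarge U to the span of a finite segment closed under going down. Choose a longer segment W that contains this segment and the overlap of φ_i, together with their adjacent edges. Choose it so long that it disagrees with the continuation of each infinite side.

Extend the corresponding part of a run as in Observation 11(a). This gives a finite or periodic word c of finite projective dimension. Let y be its node corresponding to x_i. Then y ≤ z_i, so y ≤ x_i by Lemma 12.

The overlap of y and x_i contains W. It is finite, since otherwise c would be the continuation of a side of w_i. Let C be St(c), or Bd(c,K) for a translation longer than this overlap. Then U is a submodule of C ∈ 𝒫, and the graph map C → St(w_i) restricts to the inclusion of U. Lenzing's criterion applies. ∎

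**Proof of Theorem 6.**

(I) Proposition 10 and Lemma 12 list the maximal contacts in polynomial time. By Lemma 13, their chains can be read off from segments of polynomial length. Maximality and equivalence of the members are tested by comparing eventually periodic sequences with those on the list. The construction uses only u, the quiver, the maps s and F, and the set of diamonds.

(II) By Lemmas 15 and 17, all maps from 𝒫 factor through φ, and H is a direct limit of objects of 𝒫. Tor commutes with direct limits, and flat Λ-modules are projective. So Theorem 5 bounds the projective dimension of H.

Let U ⊆ H be finitely generated. Choose windows such that U embeds in $\overline H$, and take C and γ from Lemma 16. If A → N is a relative C-approximation, then γ factors through A, and A → N factors through φ by Lemma 15. Lemma 16 now shows that $\overline H$ is a quotient of A. Hence U is a subfactor of A, and H is a 𝒫-phantom.

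(III) A 𝒫-approximation A is a relative C-approximation for every C. So every $\overline H$ is a quotient of A, which forces all w_i to be finite. Thus 2 implies 1.

If all w_i are finite, then H ∈ 𝒫, and φ is an approximation by Lemma 15. Taking the whole words as windows shows that H is a quotient of every approximation. So φ is minimal, and 1 implies 3. That 3 implies 2 is clear.

(IV) If N is simple, u has a single node z, and there are no links. Also, x ≤ z holds exactly when x is a peak over e. Hence Q = 0 unless k = 0.

After inverting words, we may fix the arrow leaving x to the right. Lemma 12 then gives at most one candidate for each fate of x. A peak can be cut only at an even time below (2n+1)², and in at most two ways at each such time. So it has at most (2n+1)²+1 fates. If e is not a diamond, it has just one fate, and Λe supplies a contact. This gives the assertions on k.

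On either side of x, a candidate follows the edges chosen in the proof of Lemma 12. If that side is finite, no state recurs on it. There are at most 2n((2n+1)²+1) peak states, which gives the bound on the number of peaks. ∎

## 8. Concluding remarks

Over a string algebra each corner has only one possible fate, and there are no links. For a simple module, Lemma 12 then chooses descending syllables as short and ascending syllables as long as possible. This is the recipe of [10, Construction 12]. Formula (5) says what must be added to the resulting string module to make it effective for bands as well.

**Example 18.** Consider the algebra of [10, Example 23]. It has arrows α, β: 1 → 2 and γ: 2 → 1, with γβ = αγ = βγ = 0. The characteristic string module of the simple module at 1 has top elements x₀, x₁, … with αx₀ = 0 and $\beta x_i=\alpha x_{i+1}$.

Regard modules on which γ = 0 and β is invertible as K[X]-modules, with X = β⁻¹α. The string module is then K[X,X⁻¹]/K[X]. Its infinite side is receptive, and R(v) ≅ K(X)/K[X,X⁻¹]. So the effective 𝒫-phantom is
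$$H\cong K(X)/K[X].$$

The two special biserial examples of [10] also fit this description. In their Example 8, the three summands of the approximation correspond to the three fates of a peak over the vertex 1: a left cut at time 0, a right cut at time 0, and a cut of type 0 at time 2. In their Example 9, the obstruction is a closed path in G that lies on no path from source to sink.

We have not determined the optimal bound on the number of characteristic words of a simple module. By Example 9 and Theorem 6, its growth in n is at least linear and at most quadratic.

## References

1. J. Allen, *SBStrips*, a GAP package for syzygies of string modules over special biserial algebras.
2. M. Auslander and I. Reiten, *Applications of contravariantly finite subcategories*, Adv. Math. 86 (1991), 111–152.
3. M. Auslander and S. O. Smalø, *Preprojective modules over Artin algebras*, J. Algebra 66 (1980), 61–122.
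4. M. C. R. Butler and C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.
5. W. Crawley-Boevey, *Maps between representations of zero-relation algebras*, J. Algebra 126 (1989), 259–263.
6. K. Erdmann, T. Holm, O. Iyama and J. Schröer, *Radical embeddings and representation dimension*, Adv. Math. 185 (2004), 159–177.
7. I. M. Gelfand and V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968), 1–58.
8. W. H. Gustafson, *Global dimension in serial rings*, J. Algebra 97 (1985), 14–16.
9. D. Happel and B. Huisgen-Zimmermann, *Viewing finite dimensional representations through infinite dimensional ones*, arXiv:1407.2327.
10. B. Huisgen-Zimmermann and S. O. Smalø, *The homology of string algebras I*, arXiv:math/0111001.
11. L. A. Kershaw, *Finitely-generated modules over special biserial algebras: a combinatorial model using strips and belts*, Ph.D. thesis, University of Bristol.
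12. H. Krause, *Maps between tree and band modules*, J. Algebra 137 (1991), 186–194.
13. H. Lenzing, *Homological transfer from finitely presented to infinite modules*, Lecture Notes in Math. 1006 (1983), 734–761.
14. S. Liu and J.-P. Morin, *The strong no loop conjecture for special biserial algebras*, Proc. Amer. Math. Soc. 132 (2004), 3513–3523.
15. S. Rees, *The automata that define representations of monomial algebras*, Algebr. Represent. Theory 11 (2008), 207–214.
16. C. M. Ringel, *Some algebraically compact modules I*, in Abelian Groups and Modules, Kluwer, 1995, 419–439.
17. S. Sardar, *Syzygy-quiver formulas and finitistic dimensions of special biserial algebras*, arXiv:2610.39672.
18. A. Skowroński and J. Waschbüsch, *Representation-finite biserial algebras*, J. Reine Angew. Math. 345 (1983), 172–181.
19. B. Wald and J. Waschbüsch, *Tame biserial algebras*, J. Algebra 95 (1985), 480–500.
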